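\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\allowdisplaybreaks

\begin{document}

\title[Failure of weak-strong uniqueness in thermoelasticity]{Failure of weak-strong uniqueness in polyconvex thermoelasticity with singular energies and the sharp integrability of the stress}
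\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study adiabatic thermoelasticity for internal energies $g(F,\eta)+h(\det F,\eta)$ that become infinite as $\det F\to0$. We prove that weak-strong uniqueness fails, even when the energy is strictly polyconvex: infinitely many entropy weak solutions branch off a strong solution at every point where its strain rate is not zero. They are homeomorphisms with continuous velocity, their deformation gradient lies in every $L^r$, $r<\infty$, and they conserve energy and entropy locally. For energies with growth $p$, we obtain such solutions with $F\in L^p$ and stress in $L^q$, for any $q<p/(p-1)$. For polyconvex energies with $p>3$ and controlled Kirchhoff stress this range is sharp, since uniqueness holds at $q=p/(p-1)$.
\end{abstract}

\maketitle

\section{Introduction}

A Lipschitz solution of a system of conservation laws
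\begin{equation*}
\del_tU+\del_\alpha f_\alpha(U)=0
\end{equation*}
with a strictly convex entropy is unique among the bounded weak solutions that satisfy the entropy inequality. This is the weak-strong uniqueness theorem of Dafermos \cite{Daf} and DiPerna \cite{DiP}, and it is a basic test for any notion of weak solution. In elasticity two physical requirements stand in the way of applying it. Frame indifference is at odds with convexity of the energy, and the energy must become infinite when volume is compressed to zero. The first obstacle has been removed by means of polyconvexity. We show here that the second one makes the theorem false for solutions of finite energy.

The equations of adiabatic thermoelasticity in referential coordinates are
\begin{equation}\label{sys}
\del_tF=\nabla v,\qquad \del_tv=\dv\Sigma,\qquad
\del_t\big(\tfrac12|v|^2+e\big)=\dv(\Sigma^Tv),
\end{equation}
and weak solutions are required to obey the Clausius-Duhem inequality
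\begin{equation}\label{CD}
\del_t\eta\ge0 .
\end{equation}
Here $y(t,x)\in\R^3$ is the motion, $F=\nabla y$, $v=\del_ty$, and $\eta$ is the entropy. The internal energy determines the Piola-Kirchhoff stress and the temperature through
\begin{equation}\label{const}
e=e(F,\eta),\qquad \Sigma=\del_Fe,\qquad \theta=\del_\eta e>0 .
\end{equation}
The material is strictly polyconvex, in the sense of Ball \cite{Ball77}, if
\begin{equation}\label{poly}
e(F,\eta)=\hat e(\Phi(F),\eta),\qquad \Phi(F)=(F,\cof F,\det F),\qquad \nabla^2\hat e>0 .
\end{equation}
A principal reason for adopting \eqref{poly} is that it is compatible with both frame indifference and the condition
\begin{equation}\label{barrier}
e(F,\eta)\to+\infty\quad\text{as }\det F\to0^+ .
\end{equation}

The minors $\Phi(F)$ obey conservation laws of their own, and adjoining these makes the equations symmetrizable; see Qin \cite{Qin} and Demoulini, Stuart and Tzavaras \cite{DST1}. This leads to weak-strong uniqueness for polyconvex elastodynamics \cite{LT,DST2}. Christoforou, Galanopoulou and Tzavaras \cite{CGT1} constructed the symmetrizable extension of \eqref{sys} and proved that strong solutions are unique in the class of entropy weak solutions with $F\in L^\infty(L^p)$, $p\ge4$, and $\Sigma,\Sigma^Tv\in L^1$. Their theorem has been extended to measure-valued solutions \cite{CGT2} and to quasiconvex energies \cite{KS,GKV}. All of these results assume polynomial upper bounds on the energy, which exclude \eqref{barrier}.

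We prove that this restriction cannot be dropped. We treat energies
\begin{equation}\label{form}
e(F,\eta)=g(F,\eta)+h(\det F,\eta),
\end{equation}
where $g$ is regular and $h$ blows up at zero. This is the usual form of the compressible neo-Hookean, Mooney-Rivlin and Ogden models. The results are as follows.
\begin{enumerate}
\item Let a strong solution have $\nabla\bar v(t_0,x_0)\neq0$. Then infinitely many entropy weak solutions agree with it up to time $t_0$ and differ from it immediately afterwards (Theorem \ref{thm:fail}). They are homeomorphisms, $v$ is continuous, $F\in C([0,t_1];L^r)$ for all $r<\infty$ and some $t_1>t_0$, and they solve the symmetrizable extension. This is a consequence of an $h$-principle: wherever a motion has a positive amount of energy to spare, its average stress can be prescribed arbitrarily (Theorem \ref{thm:h}).
\item If $g$ grows like $|F|^p$ and $h$ has a power or logarithmic singularity, there are counterexamples with $F\in C([0,t_1];L^p)$ and $\Sigma\in C([0,t_1];L^q)$ whenever $\frac1p+\frac1q>1$ (Theorem \ref{thm:q}).
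\item For strictly polyconvex energies with controlled Kirchhoff stress, uniqueness holds if $F\in L^\infty(L^p)$ and $\Sigma\in L^1(L^q)$ with $\frac1p+\frac1q=1$, $3<p\le\infty$ (Theorem \ref{thm:uniq}). Hence the exponents in both (1) and (2) are optimal.
\end{enumerate}
The same conclusions hold for isothermal elastodynamics.

The mechanism is simple. A thin fibre, crushed along its axis by a factor $\delta$, carries a force of order $|h'(\delta)|$ per unit area and stores the much smaller energy $h(\delta)$. A sparse array of fibres can therefore carry a given average stress at almost no cost in energy. A fibre cannot be crushed along its whole length, because it has to follow the surrounding material. We crush a proportion $1-\nu$ of it and recover the length in gaps, where the stress is left as an error. The gaps are then treated in the same way with much thinner fibres. At each generation the error is multiplied by about $\nu$ and the largest strain by about $1/\nu$. The balance between these two factors gives the threshold $\frac1p+\frac1q=1$.

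The closest earlier counterexample is dynamic cavitation, due to Pericak-Spector and Spector \cite{PSS}. It relies on discontinuous motions and on slow growth of the energy, and cannot occur when $F\in L^p$ with $p>3$. Convex integration has produced irregular equilibria for specially designed quasiconvex and polyconvex energies \cite{MSv,Sz}, non-unique weak solutions of elastodynamics without an entropy condition \cite{MQ}, and non-unique entropy solutions of one-dimensional Riemann problems \cite{Kr,LP}. None of these exhibits an entropy solution that departs from a strong one. Our method borrows subsolutions and their iteration from Nash \cite{Nash} and De Lellis and Sz\'ekelyhidi \cite{DLS}, fields carried by disjoint tubes from Daneri and Sz\'ekelyhidi \cite{DS}, and their concentration from Modena and Sz\'ekelyhidi \cite{MS}. The threshold $\frac1p+\frac1q=1$ also appears for the transport equation \cite{CL}. Iterated laminates with unbounded gradients are used in \cite{AFS}, and divergence-free fields supported where a gradient degenerates are used in examples of the Lavrentiev gap \cite{BDS}.

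The plan of the paper is the following. Section \ref{sec:def} contains the hypotheses and introduces a relaxed system. In Section \ref{sec:iter} we reduce the construction of solutions to a periodic cell problem, and in Section \ref{sec:cell} we build cells from crushed fibres. Section \ref{sec:fail} gives the $h$-principle and the failure of uniqueness. Section \ref{sec:q} treats the integrability of the stress, and Section \ref{sec:uniq} the uniqueness theorem. Two correction lemmas are proved in Appendix \ref{app}.

\section{Entropy weak solutions and the relaxed system}\label{sec:def}

Let $\T^3=\R^3/\mathbb Z^3$ and $Q_T=[0,T]\times\T^3$. Open subsets of $Q_T$ are understood in the relative topology. We consider motions for which $y(t,x)-Ax$ is periodic, where $A$ is a fixed matrix with $\det A>0$. We write $\M$ for the $3\times3$ matrices, $\M_+$ for those with positive determinant, $\eb_\alpha$ for the basis vectors, $(\dv S)_i=\del_\alpha S_{i\alpha}$, and $\av{\cdot}$ for the mean over $\T^3$.

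Throughout, $e\in C^3(\M_+\times\R)$. In Sections \ref{sec:def}--\ref{sec:q} we assume \eqref{form} with $g\in C^1(\M\times\R)$, $h\in C^1((0,\infty)\times\R)$ and
\begin{equation}\label{H}
h(J,\eta)\to+\infty,\qquad \frac{\del_Jh(J,\eta)}{h(J,\eta)}\to-\infty\qquad\text{as }J\to0^+,
\end{equation}
locally uniformly in $\eta$. If $h$ is convex in $J$, the second limit follows from the first. Indeed, for each $\delta>0$ and all small $J$ we then have $-\del_Jh(J)\ge(h(J)-h(\delta))/\delta$. No convexity or growth condition is placed on $g$ at this stage.

\begin{definition}\label{def:weak}
An \emph{entropy weak solution} with data $(y^0,v^0,\eta^0)$ is a pair $(y,\eta)$ such that $y(0)=y^0$, $\det F>0$ a.e.,
\[
v\in L^\infty(L^2),\qquad F,\ \eta,\ e\in L^\infty(L^1),\qquad \Sigma,\ \Sigma^Tv\in L^1(Q_T),
\]
and, with $E=\frac12|v|^2+e(F,\eta)$ and $E^0=\frac12|v^0|^2+e(\nabla y^0,\eta^0)$,
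\begin{align}
\int v^0\cdot\phi(0)\,dx+\iint(v\cdot\del_t\phi-\Sigma:\nabla\phi)\,dx\,dt&=0,\label{w1}\\
\int E^0\phi(0)\,dx+\iint(E\,\del_t\phi-\Sigma^Tv\cdot\nabla\phi)\,dx\,dt&=0,\label{w2}\\
\int\eta^0\phi(0)\,dx+\iint\eta\,\del_t\phi\,dx\,dt&\le0\qquad(\phi\ge0)\label{w3}
\end{align}
for all test functions in $C_c^\infty([0,T)\times\T^3)$. A \emph{strong solution} is a classical solution $(\bar y,\bar\eta)$ of \eqref{sys} with $\bar y\in C^3$, $\bar\eta\in C^1$ and $\det\nabla\bar y>0$ on $Q_T$. It satisfies $\del_t\bar\eta=0$.
\end{definition}

This is the weak formulation of \cite{CGT1}, with the entropy in place of the temperature as state variable. When $F\in L^\infty(L^4)$, the conservation laws for $\cof F$ and $\det F$ hold in distributions \cite{DST1}. An entropy weak solution then also solves the symmetrizable extension.

We now free the stress and the energy from the constitutive relations. Fix a continuous function $\eta$ on $Q_T$ that is nondecreasing in $t$. It will never be modified, so \eqref{w3} holds automatically. We omit $\eta$ from the arguments of $e,\Sigma,g,h$, and we allow constants to depend on its range.

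\begin{definition}\label{def:sub}
A \emph{subsolution} is a triple $(y,S,H)$ with $y\in C^1$, $\det\nabla y>0$ and $S,H$ continuous on $Q_T$, which solves
\begin{equation}\label{relax}
\del_tv=\dv S,\qquad \del_tH=\dv(S^Tv)
\end{equation}
in distributions, and whose defects
\[
R=S-\Sigma(F),\qquad D=H-\tfrac12|v|^2-e(F)
\]
satisfy $D\ge0$, $D(0,\cdot)=0$, and $R=0$ wherever $D=0$. We set $\cO=\{D>0\}$. The data of the subsolution are the values of $(y,v,\eta)$ at $t=0$.
\end{definition}

No bound on $R$ in terms of $D$ is required. If $y\in C^2$, $S\in C^1$, $\del_t\eta=0$ and the first equation in \eqref{relax} holds, then the second one is equivalent to
\begin{equation}\label{Deq}
\del_tD=R:\nabla v .
\end{equation}

\section{The cell problem and the iteration}\label{sec:iter}

\begin{definition}
Let $F\in\M_+$ and $R\in\M$, and fix a value of $\eta$. A \emph{cell} for $(F,R)$ is a pair $(\Psi,\mathsf T)$ with the following properties. The map $\Psi=\Psi_1$ is the end of a smooth family $(\Psi_\sigma)_{0\le\sigma\le1}$ of diffeomorphisms of $\R^3$ with $\Psi_0(z)=z$ and $\Psi_\sigma(z)-z$ periodic. The field $\mathsf T\in C^\infty(\T^3;\M)$ satisfies $\dv \mathsf T=0$ and $\av{\mathsf T}=R$. We write
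\begin{equation}\label{prime}
F'(z)=F\nabla\Psi(z),\qquad R'(z)=\Sigma(F)+\mathsf T(z)-\Sigma(F'(z)).
\end{equation}
\end{definition}

The iteration will be used twice, with different ways of measuring the defects, so we state it abstractly. Let $(y,S,H)$ be a subsolution and let $q\ge1$. Let $\Gamma$ be a continuous function on $[0,\infty)$ with $\Gamma(0)=0$ such that
\begin{equation}\label{Gamma}
\sigma^r\le C_r\,\Gamma(\sigma)\qquad\text{for all }\sigma\ge0
\end{equation}
holds for at least one $r\ge1$. Let $\rho(X,F,R)\ge0$ and $N(X,F,R,D)\ge0$ be continuous functions of $X=(t,x)\in\cO$, $F\in\M_+$, $R\in\M$ and $D>0$. A state $(F,R,D)$ is \emph{admissible} at $X$ if $D>\rho(X,F,R)$. The hypotheses are:
\begin{enumerate}
\item[(A1)] $D+|R|^q\le N$ for all admissible states.
\item[(A2)] There is a constant $C_*$ with the following property. For every $X\in\cO$ and every admissible $(F,R,D)$, there are a cell for $(F,R)$ and a function $D'\in C(\T^3)$ such that $(F',R',D')(z)$ is admissible at $X$ for all $z$, and
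\begin{gather}
\av{e(F')+D'}=e(F)+D,\qquad \av{N(X,F',R',D')}\le\tfrac34N(X,F,R,D),\label{A2a}\\
\av{\Gamma(|F'-F|)+|\mathsf T-R|^q+|e(F')-e(F)|}\le C_*N(X,F,R,D).\label{A2b}
\end{gather}
\item[(A3)] The subsolution is admissible at every point of $\cO$. The function $\cN$, equal to $N$ along the subsolution in $\cO$ and to zero elsewhere, is continuous on $Q_T$.
\end{enumerate}

\begin{proposition}\label{prop}
Assume {\rm(A1)--(A3)} and let $\eps_0$ be a positive continuous function on $\cO$. Then there is an entropy weak solution $(\tilde y,\eta)$, with the data of the subsolution, such that
\begin{enumerate}
\item[(a)] $\tilde y$ and $\tilde v$ are continuous and equal $y$ and $v$ outside $\cO$, $|\tilde y-y|+|\tilde v-v|\le\eps_0$ in $\cO$, and $\tilde y(t,\cdot)$ is a homeomorphism of $\R^3$ for every $t$;
\item[(b)] $\Sigma(\tilde F)\in C([0,T];L^q)$, and $\tilde F\in C([0,T];L^r)$ for every $r\ge1$ satisfying \eqref{Gamma}.
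\end{enumerate}
\end{proposition}

\begin{proof}
Write $U=(F,S,H)$. Given $v(X)$ and $\eta(X)$, we regard $N$ and admissibility as depending on $(X,U)$. For an increment $W=(W^F,W^S,W^H)$ put
\[
\mathcal C(W)=\Gamma(|W^F|)+|W^S|^q+|W^H| .
\]
Let $\eps>0$. In Steps 1--3 we modify the subsolution on a compact subset of $\cO$. The result is a subsolution $(\hat y,\hat S,\hat H)$ satisfying (A3), with $|\hat y-y|+|\hat v-v|\le\eps$ and, for all $t$,
\begin{equation}\label{step}
\int\hat\cN\,dx\le\frac34\int\cN\,dx+4\eps,\qquad
\int\mathcal C(\hat U-U)\,dx\le(C_*+2)\int\cN\,dx+4\eps .
\end{equation}

\textbf{Step 1.} The set $\mathcal K=\{\cN\ge\eps\}$ is a compact subset of $\cO$. For $X_0\in\mathcal K$ take the cell given by (A2) for the state at $X_0$, and put
\[
w_\sigma(z)=F(\Psi_\sigma(z)-z),\qquad
W_{X_0}(z)=\big(\nabla w_1,\ \mathsf T-R,\ e(F')+D'-e(F)-D\big),
\]
with $F,R,D,\eta$ evaluated at $X_0$. Then $\av{W_{X_0}}=0$, and $U(X_0)+W_{X_0}$ corresponds to the state $(F',R',D')$. By continuity, for $X$ in a compact neighbourhood of $X_0$ in $\cO$ and all $\sigma,z$, we have $\det(F(X)+\nabla w_\sigma(z))>0$, the state $U(X)+W_{X_0}(z)$ is admissible, and
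\[
\av{N(X,U(X)+W_{X_0})}\le\tfrac34\cN(X)+\eps,\qquad
\av{\mathcal C(W_{X_0})}\le(C_*+2)\cN(X)+\eps .
\]
The last bound uses (A1) to control $D$ and $\av{D'}$. Cover $\mathcal K$ by the interiors of $m$ such neighbourhoods, and denote the corresponding objects by $w_{k,\sigma}$ and $W_k$. Choose smooth functions $\sigma_k\ge0$ supported in these neighbourhoods, with $\sum\sigma_k\le1$ and with equality on $\mathcal K$.

\textbf{Step 2.} We use the $\sigma_k$ as volume fractions. Let $s_k=\sigma_1+\dots+\sigma_k$ and $s_0=0$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $\delta>0$ and $0\le s\le1$ put
\[
\zeta_k(X,s)=\chi\Big(\frac{s-s_{k-1}(X)}\delta\Big)\,\chi\Big(\frac{s_k(X)-s}\delta\Big),
\]
and extend periodically in $s$. These functions have disjoint supports. Let $Z$ be the set where some $\zeta_k$ lies strictly between $0$ and $1$. On $Z$, the variable $s$ is within $2\delta$ of one of the $s_k(X)$. Hence there is a smooth function $\omega(X,s)\in[0,1]$, periodic in $s$, with $\omega=1$ on $Z$ and $|\{s\in[0,1]:\omega(X,s)\ne0\}|\le C\delta$. We may take $\omega=0$ for $X$ outside a compact subset of $\cO$ that does not depend on $\delta$. With $\bar\omega=\int_0^1\omega\,ds$ define
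\[
W(X,s,z)=\Big(\sum_k\nabla w_{k,\zeta_k}(z),\ \ \sum_k\zeta_kW^S_k(z),\ \ \sum_k\zeta_kW^H_k(z)+L(\omega-\bar\omega)\Big).
\]
Fix $L$ large, independently of $\delta$, and then take $\delta$ small. On $Z$ the state $U+W$ is admissible, because $L(\omega-\bar\omega)\ge L/2$ while its first two components stay in a fixed compact subset of $\M_+\times\M$. Off $Z$ it equals $U$ or one of the $U+W_k$, except that a quantity $\ge-CL\delta$ is added to $H$. So it is admissible there too. Moreover, outside a set of $s$ of measure $O(\delta)$, $W$ equals $W_k+O(\delta)$ on a proportion $\sigma_k$ of the period and $O(\delta)$ on the rest. Since $(1-\sum\sigma_k)\cN\le\eps$, for small $\delta$ and all $X\in\cO$ we get
\begin{equation}\label{twoscale}
\int_0^1\av{N(X,U+W)}\,ds\le\tfrac34\cN+3\eps,\qquad
\int_0^1\av{\mathcal C(W)}\,ds\le(C_*+2)\cN+3\eps .
\end{equation}
We fix such a $\delta$.

\textbf{Step 3.} For positive integers $j$ and $\lambda$ set
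\[
u=\frac1\lambda\sum_kw_{k,\zeta_k(X,jx_1)}(\lambda x),\qquad
S^\sharp=W^S(X,jx_1,\lambda x),\qquad H^\sharp=W^H(X,jx_1,\lambda x).
\]
Let $\Pi^\sharp=(S^\sharp)^Tv^j$, where $v^j$ is smooth and $|v^j-v|\le1/j$. Keep $j$ fixed and let $\lambda\to\infty$. Then $u$, $\del_tu$, $\del_t^2u$ and $\nabla u-W^F(X,jx_1,\lambda x)$ tend to zero uniformly. Each $W_k^S$ is divergence-free and has mean zero. Therefore $S^\sharp$, $\dv S^\sharp$, $\Pi^\sharp$ and $\dv\Pi^\sharp$ are weakly null in the sense of Appendix \ref{app}. By Lemma \ref{lem:corr}, corrections tending to zero turn $(u,S^\sharp)$ into a solution of $\del_t^2u=\dv S$, and $(0,\Pi^\sharp)$ into a solution of $\del_tH=\dv\Pi$. Choose $\lambda=\lambda_j\ge j^2$ so large that all these errors and corrections are at most $1/j$.

Now let $j\to\infty$. The mean of $W^H$ in $(s,z)$ vanishes for every $X$, so $H^\sharp$ and $\del_tH^\sharp$ are weakly null. Thus Lemma \ref{lem:corr} also applies to $(H^\sharp,0)$. Adding the three corrected perturbations to the subsolution gives fields $(y_j,S_j,H_j)$ with
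\[
\del_tv_j=\dv S_j,\qquad \del_tH_j=\dv(S_j^Tv_j+Q_j),\qquad Q_j=(S^\sharp)^T(v^j-v)+o(1)=o(1).
\]
These fields are uniformly bounded, and all modifications take place in a fixed compact subset of $\cO$. Lemma \ref{lem:flux} removes $Q_j$ by a further change of size $o(1)$, in a slightly larger fixed compact subset. We obtain solutions of \eqref{relax} such that, uniformly on $Q_T$,
\[
\hat y_j=y+o(1),\qquad \hat v_j=v+o(1),\qquad \hat U_j=U+W(X,jx_1,\lambda_jx)+o(1).
\]
For large $j$ they are admissible in $\cO$, and \eqref{step} follows from \eqref{twoscale} by averaging.

\textbf{Step 4.} We iterate with $\eps=\eps_n\le2^{-n}$ and obtain subsolutions $(y_n,S_n,H_n)$. By \eqref{step}, both $\sup_t\int\cN_n\,dx$ and $\sup_t\int\mathcal C(U_{n+1}-U_n)\,dx$ decay geometrically. Hence $y_n\to\tilde y$ and $v_n\to\tilde v$ uniformly, and
\[
F_n\to\tilde F\ \text{ in }C([0,T];L^r),\qquad S_n\to\tilde S\ \text{ in }C([0,T];L^q),\qquad H_n\to\tilde H\ \text{ in }C([0,T];L^1).
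\]
By (A1), $D_n$ and $R_n$ tend to zero in $C([0,T];L^1)$. Fix $t$ and pass to a subsequence along which all these functions converge a.e. Then $e(F_n)=H_n-D_n-\frac12|v_n|^2$ has a finite limit a.e., so $\det\tilde F>0$ a.e.\ by \eqref{H}. It follows that $\tilde S=\Sigma(\tilde F)$ and $\tilde H=\frac12|\tilde v|^2+e(\tilde F)$. All the subsolutions have the same data, so \eqref{w1} and \eqref{w2} hold in the limit.

In Step 3 the increments of $y_n$ and $v_n$ can be made as small as we like after their support has been fixed. We may therefore arrange that $|\tilde y-y|+|\tilde v-v|\le\eps_0$ in $\cO$. Each $y_n(t,\cdot)$ is a proper local diffeomorphism of $\R^3$, hence a diffeomorphism. Thus
\[
c_n=\inf\{|y_n(t,x)-y_n(t,x')|:\ 0\le t\le T,\ |x-x'|\ge1/n\}>0 .
\]
We also arrange that $|\tilde y-y_n|\le c_n/4$ for all $n$. Then $\tilde y(t,\cdot)$ is continuous, injective and proper, and so it is a homeomorphism of $\R^3$.
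\end{proof}

\section{A periodic array of crushed fibres}\label{sec:cell}

We say that a construction has a property \emph{up to a negligible set} if, for every $\eps>0$, it can be carried out so that the property holds outside a set of measure $\eps$, while $\nabla\Psi$ stays in a compact subset of $\M_+$ and $\mathsf T$ stays bounded, independently of $\eps$. Such a set contributes as little as we like to the mean of any continuous function of $(F',\mathsf T)$. The parameter $\eps$ is always chosen after all other parameters of the cell.

A \emph{rearrangement} of an open box is a diffeomorphism joined to the identity by a smooth family of diffeomorphisms, all equal to the identity outside a compact subset of the box. For $\mu>0$ let
\[
I_\alpha(\mu)=I+(\mu-1)\,\eb_\alpha\otimes\eb_\alpha .
\]

\begin{lemma}\label{lem:lam}
Let $\mu_i>0$ and $\vartheta_i\ge0$ be finitely many numbers with $\sum\vartheta_i=\sum\vartheta_i\mu_i=1$. Every box has a rearrangement whose gradient, up to a negligible set, equals $I_3(\mu_i)$ on a proportion $\vartheta_i$ of the box.
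\end{lemma}

\begin{proof}
Mollify the $1$-periodic step function that takes the values $\mu_i$ in proportions $\vartheta_i$. The result has the form $1+f'$ with $f$ periodic. Let $0\le\chi\le1$ be a cutoff function equal to $1$ on most of the box, and put $\Psi_\sigma(z)=z+\sigma\chi(z)n^{-1}f(nz_3)\eb_3$. For large $n$ the gradient is bounded in terms of $\max\mu_i$, and $\det\nabla\Psi_\sigma=1+\sigma\chi f'+O(1/n)\ge\frac12\min\mu_i$.
\end{proof}

\begin{lemma}\label{lem:cube}
Let $0<\nu<\frac12$, $0<\delta\le\frac14$ and $O\in SO(3)$. Call $(-\frac14,\frac14)^2\times(-1,1)$ the core of the cube $(-1,1)^3$. There is a rearrangement $\Psi$ of the cube such that, up to a negligible set, the cube is the union of
\begin{enumerate}
\item[(i)] a subset of the core, on which $\nabla\Psi=OI_3(\delta)$;
\item[(ii)] a set disjoint from the core, on which $|\nabla\Psi|+|(\nabla\Psi)^{-1}|\le C$;
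\item[(iii)] a set of measure at most $C\nu$, on which $|\nabla\Psi|\le C/\nu$ and $|(\nabla\Psi)^{-1}|\le C$.
\end{enumerate}
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
We take $\Psi=\Psi^1\circ\Psi^2\circ\Psi^3$. Let $G=(-\frac14,\frac14)^2\times(-1+\nu,1-\nu)$.

The map $\Psi^3$ is the rearrangement of $G$ given by Lemma \ref{lem:lam}. It has ratio $4\delta$ on a proportion $1-\nu$, and ratio $\mu=(1-4\delta(1-\nu))/\nu\in[1,1/\nu]$ on a proportion $\nu$.

Next choose a smooth function $f$ with $f(\sigma)=\sigma/4$ for $|\sigma|\le1-\nu$, $f(\sigma)=\sigma$ near $\pm1$, and $\frac14\le f'\le C/\nu$. Fix $\chi\in C_c^\infty((-1,1)^2;[0,1])$ equal to $1$ on $[-\frac14,\frac14]^2$, and put
\[
\Psi^2(z)=z+\chi(z_1,z_2)(f(z_3)-z_3)\eb_3 .
\]
Its gradient is triangular, with bounded off-diagonal entries. The diagonal entries are $1$, $1$ and $1+\chi(f'-1)\ge\frac14$. Hence $|(\nabla\Psi^2)^{-1}|\le C$. Also $|\nabla\Psi^2|\le C$ for $|z_3|<1-\nu$, and $|\nabla\Psi^2|\le C/\nu$ elsewhere. On $G$ we have $\Psi^2(z)=I_3(\frac14)z$, so $\Psi^2(G)\subset\{|z|<\frac12\}$.

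Finally write $O=\exp\Omega$ with $\Omega$ skew and $|\Omega|\le C$. Let $\Psi^1(z)=\exp(\chi_1(|z|)\Omega)z$, where $\chi_1$ is a fixed smooth function equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. This map and its inverse have gradients bounded by an absolute constant.

Each factor is a rearrangement, as one sees by multiplying $\chi$ or $\chi_1$ by $\sigma\in[0,1]$. Up to a negligible set, $\nabla\Psi$ equals $OI_3(\delta)$ or $OI_3(\mu/4)$ on $G$. The first alternative defines the set (i). The second, together with $\{|z_3|\ge1-\nu\}$, defines (iii). The rest of the cube is (ii).
\end{proof}

We now assemble a cell. Fix an integer $n_0$, six periodic tubes in $\T^3$ with square cross-sections of side $1/n_0$, two of them parallel to each axis, and a cube $B_0$. We choose them with disjoint closures and total measure less than $\frac12$. The cube $B_0$ will be used later to store energy.

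Let $F\in\M_+$ and write $R=\sum_\alpha r_\alpha a_\alpha\otimes\eb_\alpha$ with $r_\alpha\ge0$ and $|a_\alpha|=1$. Indices with $r_\alpha=0$ are ignored, and repeated indices are not summed. Given integers $n_\alpha\ge n_0$ and numbers $\delta_\alpha\in(0,\frac14]$, put
\[
\varphi_\alpha=(4n_\alpha)^{-2},\qquad \tau_\alpha=r_\alpha/\varphi_\alpha,\qquad F_\alpha=FO_\alpha I_\alpha(\delta_\alpha),
\]
where $O_\alpha$ is a rotation with $O_\alpha\eb_\alpha=-F^Ta_\alpha/|F^Ta_\alpha|$. These are the cross-section, the load and the deformation gradient of the fibre in direction $\eb_\alpha$. We have
\begin{equation}\label{cof}
(\cof F_\alpha)\eb_\alpha=-\frac{\det F}{|F^Ta_\alpha|}\,a_\alpha,\qquad
(\cof F_\alpha)\eb_{\alpha'}=\delta_\alpha(\cof F)O_\alpha\eb_{\alpha'}\quad(\alpha'\ne\alpha).
\end{equation}
We shall choose $\delta_\alpha$ so that
\begin{equation}\label{load}
-\del_Jh(\delta_\alpha\det F)\,\frac{\det F}{|F^Ta_\alpha|}=\tau_\alpha .
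\end{equation}
The singular part $\del_Jh\,\cof F_\alpha$ of $\Sigma(F_\alpha)$ then has $\alpha$-th column $\tau_\alpha a_\alpha$.

\begin{lemma}\label{lem:cell}
Let $0<\nu<\frac12$. Suppose that, for some $\epsilon\in(0,1]$ and each $\alpha$,
\begin{equation}\label{rel}
|\Sigma(F_\alpha)-\Sigma(F)-\tau_\alpha a_\alpha\otimes\eb_\alpha|\le\epsilon\,\tau_\alpha .
\end{equation}
Then there is a cell for $(F,R)$ with $\Psi(z)=z$ and $\mathsf T=0$ outside the six tubes. Up to a negligible set, the tubes consist of the following sets, for each $\alpha$:
\begin{enumerate}
\item[(i)] a set of measure $\le\varphi_\alpha$, where $F'=F_\alpha$, $R'=0$ and $|\mathsf T|\le C\tau_\alpha$;
\item[(ii)] a set of measure $\le C\varphi_\alpha$, where $|\nabla\Psi|+|(\nabla\Psi)^{-1}|\le C$ and $|\mathsf T|\le C\epsilon\tau_\alpha$;
\item[(iii)] a set of measure $\le C\nu\varphi_\alpha$, where $|\nabla\Psi|\le C/\nu$, $|(\nabla\Psi)^{-1}|\le C$ and $|\mathsf T|\le C\tau_\alpha$;
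\end{enumerate}
together with
\begin{enumerate}
\item[(iv)] a remaining set, where $F'=F$ and $|\mathsf T|\le C\epsilon|R|$.
\end{enumerate}
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
We describe the fibre for $\alpha=3$. In the first tube parallel to $\eb_3$, stack $n_3$ cubes of side $1/n_3$. In each of them use a rescaled copy of the map of Lemma \ref{lem:cube}, with $O=O_3$ and $\delta=\delta_3$. The cores form a periodic tube of cross-section $\varphi_3$. Place its axis at $z_1=z_2=0$, and put $B_3=\Sigma(F_3)-\Sigma(F)$. With $\chi$ as in the proof of Lemma \ref{lem:cube}, define
\[
\psi=\chi(2n_3z_1,2n_3z_2)\,(z_2B_3\eb_1-z_1B_3\eb_2)
\]
and
\[
\mathsf T_3\eb_1=\del_2\psi,\qquad \mathsf T_3\eb_2=-\del_1\psi,\qquad \mathsf T_3\eb_3=\mathbf 1_{\rm core}\,B_3\eb_3 .
\]
This field is divergence-free and vanishes outside the stack. It equals $B_3$ on the core, so $R'=0$ on the set (i). Off the core $|\mathsf T_3|\le C\epsilon\tau_3$, by \eqref{rel}. Its mean is $\varphi_3B_3\eb_3\otimes\eb_3$, which differs from $r_3a_3\otimes\eb_3$ by at most $\epsilon r_3$. Mollifying the indicator function makes $\mathsf T_3$ smooth and changes it only on a negligible set.

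Define $\mathsf T_1$ and $\mathsf T_2$ in the same way. The residual $R^*=R-\sum\av{\mathsf T_\alpha}$ satisfies $|R^*|\le C\epsilon|R|$. Let $\chi_\alpha^*$ be a fixed smooth function of mean one, independent of $z_\alpha$ and supported in the second tube parallel to $\eb_\alpha$. Then $\mathsf T=\sum_\alpha(\mathsf T_\alpha+\chi_\alpha^*R^*\eb_\alpha\otimes\eb_\alpha)$ has the required properties.
\end{proof}

\section{Failure of weak-strong uniqueness for entropy weak solutions}\label{sec:fail}

We first show that every subsolution is a uniform limit of exact solutions.

\begin{theorem}\label{thm:h}
Assume \eqref{form} and \eqref{H}. Let $(y,S,H)$ be a subsolution and $\eps_0$ a positive continuous function on $\cO$. Then there is an entropy weak solution $(\tilde y,\eta)$ with the same data, which has the properties in Proposition \ref{prop}{\rm(a)} and satisfies
\[
\tilde F\in C([0,T];L^r)\ \text{ for all }r<\infty,\qquad \Sigma(\tilde F)\in C([0,T];L^1).
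\]
\end{theorem}

\begin{proof}
We apply Proposition \ref{prop} with
\[
q=1,\qquad \Gamma(\sigma)=\exp\sigma-1,\qquad \rho=0,\qquad N=|R|+\mathfrak c(F,D)D,
\]
where the continuous function $\mathfrak c\ge1$ is chosen in Step 1. Conditions (A1) and (A3) are immediate. To verify (A2), fix a state $(F,R,D)$ with $D>0$.

\textbf{Step 1.} In the cube $B_0$ we apply Lemma \ref{lem:lam} with ratios $\delta,2,1$ in proportions $\vartheta$, $(1-\delta)\vartheta$, $1-(2-\delta)\vartheta$, and we keep $\mathsf T=0$. Up to an arbitrarily small error, this raises the mean energy by $|B_0|\vartheta\Delta$, where
\[
\Delta=e(FI_3(\delta))+(1-\delta)e(FI_3(2))-(2-\delta)e(F).
\]
Suppose that $F$ lies in a compact subset of $\M_+$ and $D\le D_1$. By \eqref{H}, a single $\delta$ gives $|B_0|\Delta\ge2D_1+1$ for all such $F$ and all values of $\eta$. Define $\vartheta$ by $|B_0|\vartheta\Delta=\frac9{10}D$. Then $\vartheta\le\min\{\frac12,D\}$, and
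\begin{equation}\label{waste}
\int_{B_0}\big(|R'|+|e(F')-e(F)|+\Gamma(|F'-F|)\big)\,dz
\end{equation}
is at most $D$ times a constant that depends only on the compact set and on $D_1$. We can therefore choose $\mathfrak c\ge1$, as a continuous increasing function of $|F|+1/\det F+D$, so that \eqref{waste} is at most $\frac14\mathfrak c(F,D)D$ for every state.

\textbf{Step 2.} In the tubes we use Lemma \ref{lem:cell} and let all $n_\alpha\to\infty$, with the state and $\nu$ fixed. Then $\varphi_\alpha\to0$ and $\tau_\alpha\to\infty$. By \eqref{H} and the intermediate value theorem, \eqref{load} has solutions $\delta_\alpha\to0$. The matrices $F_\alpha$ are bounded, so \eqref{cof} shows that \eqref{rel} holds with $\epsilon\to0$. The second limit in \eqref{H} gives $e(F_\alpha)=o(\tau_\alpha)$.

On the sets (ii) and (iii), $F'$ stays in a compact subset of $\M_+$ independent of $n_\alpha$. Since $\varphi_\alpha\tau_\alpha=r_\alpha$, integration over the tubes gives
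\[
\int|R'|\le C\nu|R|+o(1),\qquad \int|\mathsf T|\le C|R|+o(1),\qquad
\int\big(|e(F')-e(F)|+\Gamma(|F'-F|)\big)=o(1),
\]
with $C$ absolute. We fix $\nu$ so that $C\nu\le\frac14$.

\textbf{Step 3.} The two constructions have disjoint supports, and together they define a cell. If the errors are small enough, $m=e(F)+D-\av{e(F')}$ lies in $(0,D/8)$. Outside the tubes and $B_0$, on a set of measure more than $\frac12$, we have $F'=F$ and $R'=0$. Choose a continuous function $D'$ with mean $m$ and $0<D'\le D$, equal to a very small constant on the tubes and on $B_0$. Then $\av{\mathfrak c(F',D')D'}\le\frac14\mathfrak c(F,D)D$, and so
\[
\av{N(F',R',D')}\le\tfrac14|R|+\tfrac12\mathfrak c(F,D)D+o(1)\le\tfrac34N(F,R,D).
\]
This is \eqref{A2a}. The estimates of Steps 1 and 2 give \eqref{A2b} with an absolute constant.
\end{proof}

It remains to find a subsolution that branches off a given strong solution.

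\begin{lemma}\label{lem:sub}
Let $(\bar y,\bar\eta)$ be a strong solution with $\nabla\bar v(t_0,x_0)\ne0$ for some $0\le t_0<T$. Let $B\in\M$ satisfy $B:\nabla\bar v(t_0,x_0)>0$, let $n\ge3$ be an integer, and put
\[
\phi=(t-t_0-|x-x_0|^2)_+,\qquad \mathcal P=\phi^{n+2}B .
\]
There is $t_1\in(t_0,T]$ such that, for every $\lambda\in(0,1]$,
\[
y=\bar y+\lambda\dv\mathcal P,\qquad S=\Sigma(\bar F)+\lambda\,\del_t^2\mathcal P
\]
are the motion and the stress of a subsolution on $Q_{t_1}$ with $\eta=\bar\eta$. Its defects satisfy
\begin{equation}\label{RD}
|R|\le C\lambda\phi^n,\qquad c\lambda\phi^{n+1}\le D\le C\lambda\phi^{n+1}
\end{equation}
with $c>0$. In particular $\cO=\{\phi>0\}$.
\end{lemma}

\begin{proof}
Take $t_1-t_0<\frac14$, so that $\phi$ is well defined on the torus. Clearly $\del_tv=\dv S$. Where $\phi>0$ we have $\phi+|x-x_0|^2=t-t_0$. Hence $|F-\bar F|\le C\lambda(t-t_0)\phi^n$ and $|\nabla v-\nabla\bar v|\le C(t-t_0)$. For $t_1$ close to $t_0$ it follows that $\det F>0$ and
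\[
R=\lambda(n+2)(n+1)\,\phi^n\big(B+O(t-t_0)\big),\qquad c\lambda\phi^n\le R:\nabla v\le C\lambda\phi^n .
\]
Define $D=\int_0^tR:\nabla v\,dt'$ and $H=\frac12|v|^2+e(F)+D$. Then \eqref{Deq} and \eqref{RD} hold.
\end{proof}

\begin{theorem}\label{thm:fail}
Assume \eqref{form} and \eqref{H}. Let $(\bar y,\bar\eta)$ be a strong solution on $Q_T$ with $\nabla\bar v(t_0,x_0)\ne0$ for some $0\le t_0<T$. Then there are $t_1>t_0$ and infinitely many entropy weak solutions $(y,\bar\eta)$ on $Q_{t_1}$, with the same initial data, such that
\begin{enumerate}
\item[(a)] $y=\bar y$ outside the paraboloid $\{|x-x_0|^2<t-t_0\}$, and $y(t,\cdot)\ne\bar y(t,\cdot)$ for every $t\in(t_0,t_1]$;
\item[(b)] $y(t,\cdot)$ is a homeomorphism for every $t$, and $v$ is continuous;
\item[(c)] $F\in C([0,t_1];L^r)$ for all $r<\infty$, and $\Sigma\in C([0,t_1];L^1)$.
\end{enumerate}
They satisfy \eqref{CD} with equality, as well as the conservation laws for $\cof F$ and $\det F$.
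\end{theorem}

\begin{proof}
The function $m(t)=\max_x|\dv\mathcal P(t,x)|$ is continuous, and it is positive for $t>t_0$. Apply Theorem \ref{thm:h} to the subsolution of Lemma \ref{lem:sub} with $\lambda=4^{-k}$ and $\eps_0=\frac12\lambda m(t)$. The resulting solution $y^k$ satisfies
\[
\tfrac12\,4^{-k}m(t)\le\max_x|y^k(t,x)-\bar y(t,x)|\le\tfrac32\,4^{-k}m(t).
\]
So the $y^k$ differ from $\bar y$, and from each other, at every time in $(t_0,t_1]$.
\end{proof}

\begin{remark}
1. Take $e=W(F)+\exp\eta$ and $\bar\eta$ constant. Then Theorem \ref{thm:fail} is a statement about isothermal elastodynamics with stored energy $W$, and the solutions conserve the mechanical energy locally.

2. The construction is local. It therefore applies equally to a bounded body, under any boundary conditions satisfied by the strong solution.

3. Frame indifference does not imply the balance of angular momentum for these solutions. For a frame-indifferent energy, the subsolution of Lemma \ref{lem:sub} satisfies
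\[
\frac d{dt}\int(y\times v-\bar y\times\bar v)\,dx=-\sum_\alpha\int F\eb_\alpha\times R\eb_\alpha\,dx .
\]
Choose $B$ so that $B\bar F(t_0,x_0)^T$ is not symmetric. Then the angular momentum of the subsolution differs from that of $\bar y$ shortly after $t_0$. Since $y$ and $v$ are approximated uniformly, the same is true of the exact solutions when $\eps_0$ is small.

4. Let $\del_t\eta=0$, and let $y$ be a smooth solution of the viscous equation $\del_tv=\dv(\Sigma(F)+\mu(t)\nabla v)$, where $\mu\ge0$ is smooth and $\mu(0)=0$. By \eqref{Deq} it is a subsolution, with $D=\int_0^t\mu|\nabla v|^2\,dt'$. Thus the viscous motion, however large $\mu$ is, is a uniform limit of solutions of \eqref{sys} that have the same data and produce no entropy.
\end{remark}

\section{Integrability of the stress below the dual exponent}\label{sec:q}

We now impose growth conditions. Let $p>1$ and $\gamma\ge0$, and put $P(J)=-J\del_Jh(J)$. We assume that, locally uniformly in $\eta$,
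\begin{gather}
g(F)\ge c|F|^p-C,\qquad |\del_Fg(F)|\le C(1+|F|^{p-1}),\label{G1}\\
|P(J)|\le C(1+J^{-\gamma})\ \text{ for }J>0,\qquad P(J)\ge cJ^{-\gamma}\ \text{ for }0<J\le c,\label{G2}
\end{gather}
with $c>0$. These conditions imply \eqref{H}. They cover $h=J^{-\gamma}$ for $\gamma>0$, and $h=-\log J$ for $\gamma=0$. The stress is $\Sigma=\del_Fg-P(\det F)F^{-T}$. If $F\in L^p$, its regular part lies in $L^{p/(p-1)}$. The next theorem says that the full stress can have any smaller exponent without restoring uniqueness.

\begin{theorem}\label{thm:q}
Assume \eqref{form}, \eqref{G1} and \eqref{G2}. Let $1\le q<p/(p-1)$ and $\ell=(q-1)(6\gamma+2)$.
\begin{enumerate}
\item[(a)] Suppose that a subsolution satisfies $|R|^{1+\ell}D^{-\ell}\to0$ as $D\to0$, uniformly in $\cO$. Then it is approximated, as in Proposition \ref{prop}{\rm(a)}, by entropy weak solutions with the same data and with $\tilde F\in C([0,T];L^p)$, $\Sigma(\tilde F)\in C([0,T];L^q)$.
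\item[(b)] For every strong solution with $\nabla\bar v(t_0,x_0)\ne0$, $t_0<T$, there are $t_1>t_0$ and infinitely many entropy weak solutions $(y,\bar\eta)$ on $Q_{t_1}$ with the same data, which satisfy {\rm(a)} and {\rm(b)} of Theorem \ref{thm:fail} and
\[
F\in C([0,t_1];L^p),\qquad \Sigma\in C([0,t_1];L^q).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{RD}, the subsolutions of Lemma \ref{lem:sub} satisfy $|R|^{1+\ell}D^{-\ell}\le C\phi^{n-\ell}$. Taking $n>\ell$, we deduce (b) from (a) as in the proof of Theorem \ref{thm:fail}.

To prove (a), note that the assumption on $q$ is equivalent to each of the inequalities
\begin{equation}\label{gap}
\frac pq>p-1,\qquad \frac{p(q-1)}q<1 .
\end{equation}
Put $b=3\gamma+1$, $\beta=1/(6\gamma+2)$ and $\kappa=q-1+\beta$. For $\Lambda\ge1$ define
\[
K(F)=1+|F|^{p/q}+|F^{-1}|^b,\qquad d(F,R)=|R|\big(|R|+\Lambda K(F)\big)^{q-1}.
\]
Integrating \eqref{G2} gives
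\begin{equation}\label{hbound}
|h(J)|\le C(1+J^{-\gamma-1/6}+\log_+J).
\end{equation}
Since $1/\det F\le|F^{-1}|^3$, we obtain
\begin{equation}\label{K}
|\Sigma(F)|\le CK(F),\qquad |e(F)|+|F|^p\le CK(F)^q .
\end{equation}
We apply Proposition \ref{prop} with
\[
\Gamma(\sigma)=\sigma^p,\qquad \rho=M\Lambda^{-\kappa}d(F,R),\qquad N=2\Lambda^\kappa D .
\]
Here $M\ge1$ is a constant, and $\Lambda=\Lambda(X)\ge\Lambda_0$ is a continuous function on $\cO$. Condition (A1) holds because $|R|^q\le d$. In Steps 1--3 we verify (A2) at a fixed admissible state, writing $K=K(F)$ and $d=d(F,R)$. The constants $C$ do not depend on the state or on $\nu,\Lambda,M$, while $C_\nu$ may depend on $\nu$.

\textbf{Step 1.} \emph{The fibres.} Let $\tau=|R|+\Lambda K$, and let $n_\alpha$ be the least integer $\ge n_0$ for which $\tau_\alpha\ge\tau$. Then
\begin{equation}\label{tau}
\tau\le\tau_\alpha\le C\tau,\qquad \varphi_\alpha\tau^q\le d .
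\end{equation}
With $\sigma_\alpha=1/(\delta_\alpha|F^Ta_\alpha|)$, equation \eqref{load} reads
\[
P(\delta_\alpha\det F)\,\sigma_\alpha=\tau_\alpha .
\]
At $\delta_\alpha=\frac14$ the left-hand side is at most $CK$, which is less than $\tau$ if $\Lambda_0$ is large. It tends to $+\infty$ as $\delta_\alpha\to0$. So there is a solution $\delta_\alpha\in(0,\frac14)$.

The $\alpha$-th column of $F_\alpha^{-T}$ is $-\sigma_\alpha a_\alpha$, and the other two are columns of $F^{-T}O_\alpha$. Hence $|F_\alpha^{-1}|\le\sigma_\alpha+|F^{-1}|$, and \eqref{G2} gives
\[
\Lambda(1+|F^{-1}|^b)\le\tau_\alpha\le C(1+|F_\alpha^{-1}|^{3\gamma})\sigma_\alpha\le C(1+|F^{-1}|+\sigma_\alpha)^b .
\]
For large $\Lambda_0$ this implies
\begin{equation}\label{sigma}
1+|F^{-1}|\le C\Lambda^{-1/b}\sigma_\alpha .
\end{equation}
The two lateral columns of the singular stress $-PF_\alpha^{-T}$ are therefore bounded by $\tau_\alpha|F^{-1}|/\sigma_\alpha\le C\Lambda^{-1/b}\tau_\alpha$. Also $|\del_Fg(F_\alpha)|+|\Sigma(F)|\le CK\le C\tau/\Lambda$. Thus \eqref{rel} holds with $\epsilon=C\Lambda^{-1/b}$, and Lemma \ref{lem:cell} applies.

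Next we estimate the energy of a fibre. Let $J_\alpha=\det F_\alpha$. By \eqref{sigma}, $J_\alpha^{-1/3}\le|F_\alpha^{-1}|\le C\sigma_\alpha$. If $J_\alpha\le c$, then \eqref{G2} gives $J_\alpha^{-\gamma-1/3}\le C\tau$, and \eqref{hbound} gives $|h(J_\alpha)|\le C\tau^{1-\beta}$. If $J_\alpha>c$, then $|h(J_\alpha)|\le C(1+|F|)$. Since $\tau\ge\Lambda K\ge\Lambda$ and $\kappa\le q$, in both cases
\begin{equation}\label{ecore}
|e(F_\alpha)|\le C(K^q+\tau^{1-\beta})\le C\Lambda^{-\kappa}\tau^q .
\end{equation}

\textbf{Step 2.} \emph{The new defect in the tubes.} Assume $\Lambda_0\ge\nu^{-p/q}$ and write $d'=d(F',R')$. We go through the sets of Lemma \ref{lem:cell}, using \eqref{prime} and \eqref{K}.
\begin{itemize}
\item On (i), $d'=0$.
\item On (ii), $K(F')\le CK$ and $|R'|\le C\Lambda^{-1/b}\tau$. So $d'\le C\Lambda^{-1/b}\tau^q$.
\item On (iii), $K(F')\le C\nu^{-p/q}K\le C\tau$ and $|R'|\le C\tau$. So $d'\le C\nu^{-p(q-1)/q}\tau^q$.
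\item On (iv), $R'=\mathsf T$ and $d'\le C\Lambda^{-1/b}d$.
\end{itemize}
Integrating over the tubes and using \eqref{tau} and \eqref{ecore}, we find
\begin{gather*}
\int d'\le C\big(\Lambda^{-1/b}+\nu^{1-p(q-1)/q}\big)d,\qquad \int|\mathsf T|^q\le Cd,\\
\int\big(|e(F')-e(F)|+|F'-F|^p\big)\le C_\nu\Lambda^{-\kappa}d .
\end{gather*}
By \eqref{gap} we can fix first $\nu$ and then $\Lambda_0$ so that $\int d'\le d/10$. We then fix $M\ge10C_\nu$. Admissibility means $M\Lambda^{-\kappa}d<D$. Therefore, still integrating over the tubes,
\begin{equation}\label{tubes}
\int\rho(F',R')\le\frac D{10},\qquad
\int\big(|e(F')-e(F)|+|F'-F|^p\big)\le\frac D{10}.
\end{equation}
Moreover $\av{|\mathsf T-R|^q}\le Cd\le CN$.

\textbf{Step 3.} \emph{Storing the energy.} In $B_0$ we apply Lemma \ref{lem:lam} with ratios $\mu,\frac12,1$ in proportions $\vartheta$, $2(\mu-1)\vartheta$, $1-(2\mu-1)\vartheta$. Let $F^\mu=FI_3(\mu)$ and let $\mu\to\infty$, with the state and $\Lambda$ fixed. For large $\mu$ we have $e(F^\mu)\ge\frac c2|F^\mu|^p$. Define $\vartheta$ by $|B_0|\vartheta\,e(F^\mu)=D/2$. Then $\vartheta=O(\mu^{-p})$ and $\mu\vartheta\to0$. Hence $\int_{B_0}(e(F')-e(F))$ and $\int_{B_0}|e(F')-e(F)|$ both tend to $D/2$, and $\int_{B_0}|F'-F|^p\le CD$ for large $\mu$.

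Where $F'=F^\mu$ we have $|R'|=O(\mu^{p-1})$ and $K(F')=O(\mu^{p/q})$. By \eqref{gap},
\[
\int_{B_0}d'=O\big(\mu^{-1+p(q-1)/q}\big)+O(\mu\vartheta)\to0 .
\]
Combining this with \eqref{tubes}, for large $\mu$ we obtain
\[
m:=e(F)+D-\av{e(F')}\in\big(\tfrac13D,\tfrac23D\big),\qquad \av{\rho(F',R')}<\tfrac13D .
\]
Set $D'=\rho(F',R')+m-\av{\rho(F',R')}$. Then $(F',R',D')$ is admissible and $\av{D'}=m$. This gives \eqref{A2a}, and the estimates above give \eqref{A2b}.

\textbf{Step 4.} \emph{The choice of $\Lambda$.} Along the given subsolution, $K$ and $R$ are bounded. So $d\le C_1\Lambda^{q-1}|R|$ and $\rho\le MC_1\Lambda^{-\beta}|R|$. Take
\[
\Lambda=\Lambda_0+\big(2MC_1|R|/D\big)^{1/\beta}.
\]
Then $\rho\le D/2$ in $\cO$. Since $\kappa/\beta=1+\ell$, we also have $\cN\le C(D+|R|^{1+\ell}D^{-\ell})$, which tends to zero at the boundary of $\cO$. So (A3) holds, and Proposition \ref{prop} completes the proof.
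\end{proof}

\begin{remark}
The compressible neo-Hookean energy $\frac12|F|^2-\log\det F$ has $p=2$ and $\gamma=0$. For it, Theorem \ref{thm:q} gives counterexamples with stress in $L^q$ for any $q<2$.
\end{remark}

\section{Uniqueness of strong solutions at the dual exponent}\label{sec:uniq}

In this section \eqref{form} is not needed. We assume \eqref{poly} with $\hat e\in C^3(\M\times\M\times(0,\infty)\times\R)$, and
\begin{equation}\label{P}
|F|^2+|\Sigma(F,\eta)F^T|\le C\big(1+|e(F,\eta)|+|\eta|\big).
\end{equation}
The bound on the Kirchhoff stress $\Sigma F^T$ is compatible with \eqref{barrier}. Ball uses it to derive the spatial equilibrium equations for minimizers \cite{Ball02}. We combine it with the relative entropy computation of \cite{Daf,CGT1} and with a test function of spatial type.

\begin{theorem}\label{thm:uniq}
Assume \eqref{const}, \eqref{poly} and \eqref{P}. Let $(\bar y,\bar\eta)$ be a strong solution, and let $(y,\eta)$ be an entropy weak solution with the same data. Suppose that
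\[
F\in L^\infty(0,T;L^p),\qquad \Sigma\in L^1(0,T;L^q),\qquad \frac1p+\frac1q=1,\quad 3<p\le\infty .
\]
Then $(y,\eta)=(\bar y,\bar\eta)$. If $\nabla\bar v\equiv0$, the assumption $\Sigma\in L^1(0,T;L^q)$ can be omitted.
\end{theorem}

\begin{proof}
Bars denote evaluation at the strong solution. The function $u=y-\bar y$ belongs to $L^\infty(W^{1,p})\cap W^{1,\infty}(L^2)$. Hence it is continuous on $Q_T$, and $u(0)=0$.

\textbf{Step 1.} Let $\xi=(\Phi(F),\eta)$ and
\[
I=\hat e(\xi)-\hat e(\bar\xi)-\nabla\hat e(\bar\xi)\cdot(\xi-\bar\xi),\qquad
\mathcal I(t)=\int\big(\tfrac12|v-\bar v|^2+I\big)\,dx .
\]
Choose $\delta_0>0$ so that the closed $\delta_0$-neighbourhood of the range of $\bar\xi$ lies in the domain of $\hat e$. If $|\xi-\bar\xi|\le\delta_0$, then $I\ge c|\xi-\bar\xi|^2$. If $|\xi-\bar\xi|>\delta_0$, convexity along rays gives $I\ge c|\xi-\bar\xi|$. Since $e-I$ is affine in $\xi$, it follows from \eqref{P} that
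\begin{equation}\label{far}
1+|\eta|+|e|+|F|^2+|\Sigma F^T|\le CI\qquad\text{where }|\xi-\bar\xi|>\delta_0 .
\end{equation}
In particular $|\nabla u|^2\le CI$ everywhere.

\textbf{Step 2.} Put
\[
\mathcal E(t)=\int\Big(\tfrac12|v-\bar v|^2+e-\bar e-\bar\Sigma:(F-\bar F)-\bar\theta(\eta-\bar\eta)\Big)dx .
\]
Test \eqref{w2} with $1$, \eqref{w1} with $\bar v$, the identity $\del_tF=\nabla v$ with $\bar\Sigma$, and \eqref{w3} with $\bar\theta>0$, each multiplied by a cutoff in time. Subtract the same relations for the strong solution. Using $\del_t\bar v=\dv\bar\Sigma$, $\del_t\bar\eta=0$ and the symmetry of $\nabla^2e$, we get for a.e.\ $t$
\begin{equation}\label{relen}
\mathcal E(t)\le\int_0^t\!\!\int\nabla\bar v:\Sigma_{\rm rel}\,dx\,dt',\qquad
\Sigma_{\rm rel}=\Sigma-\bar\Sigma-\overline{\del_F\Sigma}\,(F-\bar F)-\overline{\del_\eta\Sigma}\,(\eta-\bar\eta).
\end{equation}

\textbf{Step 3.} The right-hand side of \eqref{relen} is not controlled by $\mathcal I$. To remedy this, let $V$ be the spatial velocity of the strong solution, defined by $V(t,\bar y(t,x))=\bar v(t,x)$. It is periodic with respect to $A\mathbb Z^3$ and of class $C^2$. The periodic function $w=V(t,y)-\bar v$ satisfies
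\[
|w|\le C|u|,\qquad |\del_tw|\le C(|u|+|v-\bar v|),\qquad |\nabla w|\le C(|u|+|\nabla u|).
\]
Thus $\del_tw\in L^\infty(L^2)$ and $\nabla w\in L^\infty(L^p)$. Since $\Sigma\in L^1(L^q)$, mollification shows that $w$ may be used as a test function in \eqref{w1}. Combining the result with \eqref{relen} gives
\begin{equation}\label{relen2}
\mathcal E(t)-\int(v-\bar v)\cdot w\,dx\le\int_0^t\!\!\int\Big(\nabla\bar v:\Sigma_{\rm rel}+(\Sigma-\bar\Sigma):\nabla w-(v-\bar v)\cdot\del_tw\Big)dx\,dt' .
\end{equation}
If $\nabla\bar v\equiv0$, then $w=0$ and \eqref{relen2} is just \eqref{relen}.

Where $|\xi-\bar\xi|\le\delta_0$, the first two terms of the integrand are bounded by $C(I+|u|^2)$, by Taylor's formula. Elsewhere, the parts that contain $\Sigma$ add up to
\[
\Sigma:(\nabla\bar v+\nabla w)=\Sigma F^T:\nabla V(t,y).
\]
The other parts of these two terms are bounded by $C(1+|F|+|\eta|)$. By \eqref{far}, the sum is at most $CI$. So the right-hand side of \eqref{relen2} is bounded by $C\int_0^t(\mathcal I+\|u\|_{L^2}^2)\,dt'$.

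\textbf{Step 4.} It remains to compare $\mathcal E$ with $\mathcal I$. We have
\[
\Phi(F)-\Phi(\bar F)-\Phi'(\bar F)\nabla u=\big(0,\ \cof\nabla u,\ \bar F:\cof\nabla u+\det\nabla u\big).
\]
Hence $\mathcal E-\mathcal I$ is the integral of a linear combination of $\cof\nabla u$ and $\det\nabla u$ with $C^1$ coefficients. These minors are divergences, because $p>3$. Integration by parts gives
\[
|\mathcal E-\mathcal I|\le C\int|u|\big(|\nabla u|+|\nabla u|^2\big)dx\le C\|u\|_{L^2}\,\mathcal I^{1/2}+C\|u\|_{L^\infty}\,\mathcal I .
\]
Also $|\int(v-\bar v)\cdot w\,dx|\le C\|u\|_{L^2}\mathcal I^{1/2}$ and $\|u(t)\|_{L^2}^2\le C\int_0^t\mathcal I\,dt'$. On any initial time interval on which $\|u\|_{L^\infty}$ is below a fixed small constant, we conclude that $\mathcal I(t)\le C\int_0^t\mathcal I\,dt'$. Gronwall's inequality gives $\mathcal I=0$ and $u=0$ on that interval. Since $u$ is continuous, the interval extends to all of $[0,T]$.
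\end{proof}

\begin{remark}
1. The frame-indifferent energy
\[
e=|F|^4+|F|^2+|\cof F|^2+\exp\eta+(1+\exp\eta)(\det F)^{-\gamma},\qquad\gamma>0,
\]
satisfies the hypotheses of all our theorems, with $p=4$. Consider entropy weak solutions with $F\in L^\infty(L^4)$ and $\Sigma\in L^1(L^q)$. A strong solution with $\nabla\bar v\not\equiv0$ is unique in this class, on every interval $[0,t_1]$, if and only if $q\ge4/3$.

2. The integrability of $\Sigma$ was used only to test \eqref{w1} with $V(t,y)$. The resulting identity is the weak form of the balance of momentum in spatial coordinates. So, under the hypotheses of this section, the solutions of Theorem \ref{thm:fail} satisfy the referential balance law but not the spatial one, although they are homeomorphisms and $\Sigma F^T$ is integrable. For energies satisfying \eqref{barrier}, the two weak formulations are not equivalent.
\end{remark}

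\appendix
\section{Auxiliary correction lemmas}\label{app}

A uniformly bounded sequence of continuous functions $f_j$ on $Q_T$ is called \emph{weakly null} if $\sup_t|\int f_j\phi\,dx|\to0$ for every $\phi\in C(Q_T)$. We use two standard examples. If $f(X,z)$ is continuous, periodic in $z$ and of mean zero in $z$, then $f(X,jx)$ is weakly null. If $f(X,s,z)$ is continuous, periodic in $(s,z)$ and of mean zero in $(s,z)$, then $f(X,jx_1,\lambda_jx)$ is weakly null whenever $\lambda_j/j\to\infty$. Both follow by approximating $f$ uniformly by trigonometric polynomials. Below, $\cV$ is an open subset of $(0,T]\times\T^3$.

\begin{lemma}\label{lem:corr}
Let $k\in\{1,2\}$, and let $u_j$ and $S_j$ be supported in a compact set $\mathcal K\subset\cV$. Suppose that $\del_t^iu_j$ for $i\le k$, $S_j$ and $\dv S_j$ are continuous. Suppose also that $\del_t^iu_j$ for $i<k$, $S_j$ and $f_j=\del_t^ku_j-\dv S_j$ are weakly null. Then there are $u_j^c\to0$ in $C^1$ and $S_j^c\to0$ in $C^0$ such that
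\[
\del_t^k(u_j+u_j^c)=\dv(S_j+S_j^c).
\]
They are supported in a compact subset of $\cV$ that depends only on $\mathcal K$ and $\cV$.
\end{lemma}

\begin{proof}
The hypotheses are preserved when $(u_j,S_j)$ is multiplied by a smooth function. By a partition of unity we may assume that the supports lie in the product of a time interval and a ball $B$, with closure in $\cV$. Let $m_j(t)=\int u_j\,dx$. It vanishes for small $t$, and $m_j^{(k)}=\int f_j\,dx\to0$ uniformly. So $m_j\to0$ in $C^k$.

Fix $\phi_0\in C_c^\infty(B)$ with integral one. Bogovskii's operator $\mathcal B$ is a bounded linear right inverse of the divergence, from the functions of mean zero in $L^4(B)$ into $W_0^{1,4}(B)$ \cite[Section III.3]{Galdi}. As a map into $C(\bar B)$ it is compact. Put
\[
u_j^c=-m_j\phi_0,\qquad S_j^c=\mathcal B\Big(f_j-\phi_0\int f_j\,dx\Big),
\]
extended by zero outside $B$. The equation holds. Since $f_j$ is weakly null, compactness gives $S_j^c\to0$ uniformly.
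\end{proof}

\begin{lemma}\label{lem:flux}
Let $y\in C^1$, let $S$ and $H$ be continuous, and let $Q\in C_c(\cV;\R^3)$ with $\|Q\|_\infty\le1$. Suppose that
\begin{equation}\label{Qeq}
\del_tv=\dv S,\qquad \del_tH=\dv(S^Tv+Q).
\end{equation}
Then there is a solution $(\hat y,\hat S,\hat H)$ of \eqref{relax}, with the same regularity and equal to $(y,S,H)$ outside $\cV$, such that
\[
\|\hat y-y\|_{C^1}+\|\hat S-S\|_\infty+\|\hat H-H\|_\infty\le C\big(1+\|v\|_\infty+\|S\|_\infty\big)\|Q\|_\infty^{1/2}.
\]
\end{lemma}

\begin{proof}
Fix an index $\alpha$, a sign $c=\pm1$ and an amplitude $a\in C_c^\infty(\cV)$. For $\lambda\in2\pi\mathbb N$ let $\psi=\lambda(x_\alpha-ct)$ and
\[
u=\lambda^{-1}a\sin\psi\;\eb_1,\qquad S^\sharp=a\cos\psi\;\eb_1\otimes\eb_\alpha .
\]
With $l=a\,(v_1\eb_\alpha-cS^T\eb_1)$ we have
\[
(S+S^\sharp)^T(v+\del_tu)-S^Tv=l\cos\psi-c\,a^2\cos^2\psi\;\eb_\alpha+O(1/\lambda).
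\]
Let $\tilde l\in C_c^\infty(\cV;\R^3)$ be uniformly close to $l$, and put
\[
\Pi^\sharp=\tilde l\cos\psi-\tfrac c2a^2\cos2\psi\;\eb_\alpha,\qquad H^\sharp=-c\,\Pi^\sharp\cdot\eb_\alpha .
\]
The terms of order $\lambda$ cancel in $\del_t^2u-\dv S^\sharp$ and in $\del_tH^\sharp-\dv\Pi^\sharp$. What remains is weakly null as $\lambda\to\infty$. We correct both pairs by Lemma \ref{lem:corr} and add them to the given fields. The new fields satisfy \eqref{Qeq} with an error in $C_c(\cV;\R^3)$ that is as close as we like to
\[
Q+\tfrac c2\,a^2\,\eb_\alpha .
\]
We perform this operation for the six pairs $(\alpha,c)$, with $\frac12a^2$ uniformly close to the positive part of $-cQ_\alpha$ for the original $Q$. This reduces $\|Q\|_\infty$ by a factor of at least $4$. It changes $y$ in $C^1$ and $S$ in $C^0$ by at most $C\|Q\|_\infty^{1/2}$, and $H$ by at most $C(1+\|v\|_\infty+\|S\|_\infty)\|Q\|_\infty^{1/2}$. Repeating the procedure gives a uniformly convergent sequence, whose limit has the stated properties.
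\end{proof}

\end{document}
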